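\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\g}{\mathfrak g}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\B}{\mathcal B}
\newcommand{\D}{\mathcal D}
\newcommand{\HH}{\mathcal H}
\newcommand{\LL}{\mathcal L}
\newcommand{\OO}{\mathcal O}
\newcommand{\RR}{\mathcal R}
\newcommand{\Ch}{\mathsf H}
\newcommand{\del}{\partial}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\str}{str}
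\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\capp}{cap}

\begin{document}

\title{Gaudin models for $\gl(m|n)$ on mixed tensors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the $\gl(m|n)$ Gaudin model on tensor products of polynomial modules and their duals, which in general are not semisimple. For all real points such that the two kinds of sites are separated, we prove that the spectrum is real, that every joint generalized eigenspace is an indecomposable module, and that the Bethe algebra acts on it as its full endomorphism algebra.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A central fact about the Gaudin model of $\gl(m)$ is the theorem of Mukhin, Tarasov and Varchenko that its spectrum is real and simple at all real points \cite{MTV1,MTV2}. Equivalently, the joint eigenspaces of the Bethe algebra split any tensor product into irreducible modules. This theorem contains the Shapiro--Shapiro conjecture. It was extended to all simple Lie algebras in \cite{R}.

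The model for $\gl(m|n)$ was set up by Mukhin, Vicedo and Young \cite{MVY}, who proved that the spectrum is simple on tensor powers of $\C^{m|n}$ at generic points. Arbitrary polynomial modules were studied in \cite{HMVY,Lu,CL}, and further unitarizable modules in \cite{CCL}. In these works the tensor products are semisimple. The Bethe algebra has also been defined in Deligne's category, and for a class of weights it has been presented by generators and relations for all but finitely many values of the rank \cite{FRU}.

As soon as both polynomial modules and their duals are present, semisimplicity fails and the Shapovalov form is indefinite. It was asked in \cite[\S6.2]{MVY} how the model behaves in this situation, and an example was given in which the Hamiltonian has a Jordan block. The spectrum at real points can also be non-real, see Example \ref{ex1}.

In this paper we show that the theorem of \cite{MTV1,MTV2} nevertheless has a complete analogue for such tensor products, provided the sites are suitably ordered. Suppose that the points are real and that those carrying polynomial modules lie to the left of those carrying duals. Then the spectrum is real, and the joint generalized eigenspaces split the tensor product into \emph{indecomposable} modules. On each of them the Bethe algebra acts as the whole endomorphism algebra, and the size of the largest Jordan block is read off from a cap diagram. No genericity or typicality is assumed. See Theorem \ref{main}.

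We work in the walled Brauer algebra with an arbitrary real parameter. Reality comes from a family of commuting Hamiltonians $G_k$, which are sums of contractions with Cauchy weights. Twisting the indefinite form by $G_k$ makes it positive. To separate the eigenvalues we let two rational Cherednik algebras act, one for each kind of site, and we factor the Berezinian into two Calogero--Moser wave operators. For sites of one kind, the link with Cherednik algebras is due to \cite{AST,MTV3}; see also \cite{GHY,Be2}. As a by-product we obtain a new statement of Shapiro--Shapiro type about pairs of matrices, Theorem \ref{CM}.

Our description of the spectrum is in terms of Calogero--Moser spaces. We do not claim that all eigenvectors come from solutions of the Bethe equations of \cite{MVY}; that is false already for $\gl(3)$, \cite{MV}.

The plan is as follows. Section \ref{back} collects what we need about walled Brauer and Cherednik algebras. In Section \ref{ham} we state the main theorem and factor the Berezinian. Reality is proved in Section \ref{real}, simplicity in Section \ref{simple}, and the Jordan structure is found in Section \ref{jordan}. Section \ref{other} contains examples and two further reality theorems.

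\section{Background}\label{back}

\subsection{Mixed tensors}
Let $\g=\gl(m|n)$ and $V=\C^{m|n}$. We follow the sign conventions of \cite{MVY}, and write $V(\mu)$ for the polynomial module attached to a hook partition $\mu$. Set $\Omega=\sum_{a,b}(-1)^{|b|}E_{ab}\otimes E_{ba}$. Our subject is the module
\begin{equation}\label{M}
M=V(\mu^{(1)})\otimes\dots\otimes V(\mu^{(p)})\otimes V(\nu^{(1)})^*\otimes\dots\otimes V(\nu^{(q)})^*.
\end{equation}
Put $r=\sum_i|\mu^{(i)}|$, $s=\sum_j|\nu^{(j)}|$ and $T=V^{\otimes r}\otimes (V^*)^{\otimes s}$. Then $M=\eps T$, where $\eps$ is a primitive idempotent in the group algebra of
$\Gamma=\prod_iS_{|\mu^{(i)}|}\times\prod_jS_{|\nu^{(j)}|}\subset S_r\times S_s$.

\subsection{The walled Brauer algebra}\label{brauer}
For this subsection see \cite{CDDM,BS1}. The algebra $\Br=\Br_{r,s}(\delta)$ has a basis of walled Brauer diagrams, a closed loop having the value $\delta$. It is generated by the transpositions $P_{ij}\in S_r$, $P'_{ab}\in S_s$ and the contractions $e_{ia}$, where $1\le i,j\le r$ and $1\le a,b\le s$. For $i\ne j$ and $a\ne b$ we have
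\[
e_{ia}^2=\delta e_{ia},\qquad e_{ja}e_{ia}=P_{ij}e_{ia},\qquad e_{ib}e_{ia}=P'_{ab}e_{ia},\qquad e_{ia}e_{jb}=e_{jb}e_{ia}.
\]
The algebra is semisimple if $\delta\notin\Z$. For $\delta=m-n$ it acts on $T$, with $P_{ij}$, $P'_{ab}$ and $-e_{ia}$ acting as $\Omega$ in the corresponding factors. The map $\Br\to\End_\g(T)$ is surjective, and it is bijective if $r+s<(m+1)(n+1)$.

A \emph{matching} $\sigma$ is a set of pairs $(i,a)$ in which no $i$ and no $a$ is repeated. Write $e_\sigma=\prod_{(i,a)\in\sigma}e_{ia}$. Let $\lambda=(\lambda^L,\lambda^R)$ be a pair of partitions of $r-k$ and $s-k$, and let $S^\lambda=S^{\lambda^L}\otimes S^{\lambda^R}$ be the corresponding irreducible module of $S_{r-k}\times S_{s-k}$. The \emph{cell module} is
\[
C(\lambda)=\bigoplus_{|\sigma|=k}\sigma\otimes S^\lambda .
\]
Here $\sigma$ is drawn as $k$ arcs together with free strands. Diagrams act by concatenation, permutations of the free strands act on $S^\lambda$, and the result is zero if two free strands get joined. Thus $e_\sigma$ acts as zero if $|\sigma|>k$. If $|\sigma|=k$, then $e_\sigma\xi=\sigma\otimes\capp_\sigma(\xi)$ for a linear map $\capp_\sigma:C(\lambda)\to S^\lambda$.

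Let $\delta$ be real, and fix an invariant positive definite Hermitian form on $S^\lambda$. The formula $\langle\sigma\otimes\alpha,\xi\rangle=(\alpha,\capp_\sigma\xi)$ defines a Hermitian form on $C(\lambda)$ for which $P_{ij}$, $P'_{ab}$, $e_{ia}$ are self-adjoint. Its radical is $\bigcap_\sigma\ker\capp_\sigma$. The nonzero quotients $D(\lambda)$ of the $C(\lambda)$ by their radicals form a complete list of pairwise non-isomorphic simple $\Br$-modules.

\subsection{Cherednik algebras and Calogero--Moser spaces}\label{cher}
The rational Cherednik algebra $\Ch_r$ at $t=0$ is generated by $\C[z_1,\dots,z_r]$, $\C[y_1,\dots,y_r]$ and the group $S_r$, which permutes both sets of variables. Writing $\tau_{ij}$ for the transpositions, the remaining relations are
\[
[y_i,z_j]=-\tau_{ij}\quad(i\ne j),\qquad [y_i,z_i]=\sum_{j\ne i}\tau_{ij}.
\]
We use the following results of Etingof and Ginzburg \cite{EG}. There are two \emph{Dunkl embeddings}, of $\Ch_r$ into $\C(z)[p_1,\dots,p_r]\rtimes S_r$ and into $\C(y)[q_1,\dots,q_r]\rtimes S_r$, where all variables commute. They are given respectively by
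\begin{equation}\label{dunkl}
y_i=p_i-\sum_{j\ne i}\frac1{z_i-z_j}\tau_{ij},\qquad\qquad z_i=q_i+\sum_{j\ne i}\frac1{y_i-y_j}\tau_{ij}.
\end{equation}
The centre $Z_r$ contains the symmetric polynomials in $z$ and those in $y$. If $\chi$ is a character of $Z_r$ with kernel $I_\chi$, then
\begin{equation}\label{azu}
\Ch_r/I_\chi\Ch_r\cong\End(L_\chi),\qquad \dim L_\chi=r!.
\end{equation}
Let $X$ and $Y$ be the operators $z_1$ and $y_1$ on the $S_{r-1}$-invariants of $L_\chi$. The map $\chi\mapsto(X,Y)$ identifies $\operatorname{Spec}Z_r$ with the \emph{Calogero--Moser space} of pairs of $r\times r$ matrices with $\operatorname{rank}([Y,X]+1)=1$, taken up to conjugation. So $Z_r$ is generated by the traces of words in $X,Y$. Under the first Dunkl embedding an element of $Z_r$ goes to its value at
\begin{equation}\label{XY}
X=\operatorname{diag}(z_1,\dots,z_r),\qquad Y_{ii}=p_i,\qquad Y_{ij}=\frac1{z_j-z_i}\quad(i\ne j).
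\end{equation}

Let $u$ be a variable and $\del=d/du$. Consider the pseudodifferential operator
\begin{equation}\label{J}
J=1+\sum_{l\ge0}\del^{-l-1}\circ\tr\Big(Y^l(u-X)^{-1}([Y,X]+1)\Big).
\end{equation}
Each trace here lies in $\prod_i(u-z_i)^{-1}Z_r[u]$ and vanishes at $u=\infty$. The operator $J$ is the inverse of Wilson's wave operator, and its value at $\chi$ determines $\chi$, \cite{W}.

\subsection{Two lemmas on simple modules}
The first lemma is a form of the factorization of \cite{W,BE,Be1}. The second is close to results of \cite{MTV3,Be2}. We give proofs because we need the precise statements.

Divide $\{1,\dots,r\}$ into blocks $B_c$ of sizes $r_c$, write $i\sim j$ if $i,j$ lie in the same block, and choose disjoint subsets $U_c\subset\C$. For a simple $\Ch_r$-module $L$, let $L_U$ be the sum of the joint generalized eigenspaces of the $y_i$ on which the eigenvalue of $y_i$ is in $U_c$ whenever $i\in B_c$.

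\begin{lem}\label{fact}
Suppose $L_U\ne0$. The operators $y_i$, the group $\prod_cS_{r_c}$ and the operators
\begin{equation}\label{ztilde}
\tilde z_i=z_i+\sum_{j\not\sim i}\tau_{ij}\,(y_i-y_j)^{-1}
\end{equation}
make $L_U$ into a simple module of $\bigotimes_c\Ch_{r_c}$.
\end{lem}
\begin{proof}
In the second Dunkl embedding $\tilde z_i=q_i+\sum_{j\sim i,\,j\neq i}(y_i-y_j)^{-1}\tau_{ij}$. Hence these elements satisfy the relations of $\bigotimes_c\Ch_{r_c}$, and they commute with the $\prod_cS_{r_c}$-invariant polynomials in $y$. One such polynomial is $\Delta=\prod_{i\not\sim j}(y_i-y_j)$. The elements $\tilde z_i\Delta$ lie in $\Ch_r$. They preserve $L_U$, which is a generalized eigenspace of the invariant polynomials, and $\Delta$ is invertible on $L_U$. This gives the action.

The joint eigenvalues of the $y_i$ on $L$ form a single $S_r$-orbit. So $L$ is the direct sum of the $r!/\prod_cr_c!$ translates of $L_U$, and $\dim L_U=\prod_cr_c!$. By \eqref{azu}, $L_U$ is simple.
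\end{proof}

\begin{lem}\label{sing}
Let $L$ be a simple $\Ch_r$-module and $a\in\C^r$. Each of the spaces $\bigcap_i\ker(y_i-a_i)$ and $L/\sum_i(z_i-a_i)L$ is either zero or an irreducible module of the stabilizer of $a$ in $S_r$.
\end{lem}
\begin{proof}
The anti-involution exchanging $z_i$ with $y_i$ reduces the second claim to the first. By Lemma \ref{fact} and translation of the $y_i$, we may assume $a=0$.

Let $N(\mu)=\C[z]\otimes S^\mu$ be the module induced from $S^\mu$, on which the $y_i$ act as zero, and let $N=\bigoplus_{\mu\vdash r}N(\mu)$. The number of irreducible constituents of $\bigcap_i\ker y_i\subset L_\chi$ is
\[
h(\chi)=\dim\Hom(N,L_\chi)=\dim(N/I_\chi N)/r!.
\]
As $N$ is finitely generated over $Z_r$, the function $h$ is upper semicontinuous. It is invariant under the $\C^\times$-action given by $\deg z_i=1$, $\deg y_i=-1$.

Suppose $\chi$ is in the support of $N(\mu)$. Central elements of negative degree kill $N(\mu)$, and those of degree zero act by scalars. Therefore the closure of the orbit of $\chi$ contains the central character $\chi_0$ of the graded simple quotient $Q$ of $N(\mu)$. In $Q$ we have $\bigcap_i\ker y_i=S^\mu$, since a vector of positive degree killed by the $y_i$ generates a proper graded submodule. By \eqref{azu}, $Q$ is a sum of copies of $L_{\chi_0}$. Hence $h(\chi)\le h(\chi_0)\le1$.
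\end{proof}

\section{Gaudin Hamiltonians}\label{ham}

\subsection{The Bethe algebra}
Attach pairwise distinct points $x_1,\dots,x_{p+q}$ to the factors of \eqref{M}. The quadratic Gaudin Hamiltonians and the Lax operator on $V\otimes M$ are
\[
\HH_i=\sum_{j\ne i}\frac{\Omega^{(ij)}}{x_i-x_j},\qquad \LL(u)=\sum_j\frac{\Omega^{(0j)}}{u-x_j}.
\]
Let $A_k$ be the idempotent antisymmetrizer on $k$ auxiliary copies of $V$, and set
\begin{equation}\label{bk}
b_k(u)=\str_{1,\dots,k}A_k\,(\del-\LL_1(u))\cdots(\del-\LL_k(u))\cdot1,\qquad \D=\sum_{k\ge0}b_k(u)\,\del^{\delta-k},
\end{equation}
where $\delta=m-n$ and $b_0=1$. The operator $\D$ is the Berezinian of $\del-\LL(u)$, \cite{MR}. For $n=0$ it is the universal differential operator of \cite{MTV2}. The \emph{Bethe algebra} $\B\subset\End_\g(M)$ is the commutative algebra generated by the coefficients of the $b_k(u)$ at $u=\infty$. We have
\begin{equation}\label{b12}
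b_1=-\str\LL,\qquad b_2=\tfrac12\big((\str\LL)^2-\str\LL^2-(\delta-1)\str\LL'\big).
\end{equation}
Taking residues shows that $\B$ contains the $\HH_i$. Our main result is the following.

\begin{thm}\label{main}
Let $x_1,\dots,x_{p+q}$ be distinct real numbers with $x_i<x_j$ whenever $i\le p<j$. Let $M=\bigoplus_\chi M_\chi$ be the decomposition into joint generalized eigenspaces of $\B$.
\begin{enumerate}
\item The eigenvalues of the $b_k(u)$ are rational functions with real coefficients. In particular, the $\HH_i$ have real spectrum.
\item Every $M_\chi$ is an indecomposable $\g$-module.
\item We have $\B=\prod_\chi\End_\g(M_\chi)$, so $\B$ is a maximal commutative subalgebra of $\End_\g(M)$. Moreover,
\[
\End_\g(M_\chi)\cong\C[\theta_1,\dots,\theta_d]/(\theta_1^2,\dots,\theta_d^2),
\]
where $d$ is the number of caps of the bipartition labelling $M_\chi$, cf.~\S\ref{caps}. The largest Jordan block of an element of $\B$ on $M_\chi$ has size $d+1$, and it is attained by $\sum_ix_i\HH_i$.
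\end{enumerate}
If every factor of $M$ is $V$ or $V^*$, then $\B$ is generated by the $\HH_i$.
\end{thm}

The proof is completed in \S\ref{pf12} and \S\ref{pf3}.

\subsection{Dunkl operators}\label{dunklsec}
Attach variables $z_1,\dots,z_r$ and $w_1,\dots,w_s$ to the factors of $T$. For any $\delta$, the commuting quadratic Hamiltonians in $\Br$ are
\[
H_i=\sum_{j\ne i}\frac{P_{ij}}{z_i-z_j}+\sum_a\frac{e_{ia}}{w_a-z_i},\qquad
H'_a=\sum_{b\ne a}\frac{P'_{ab}}{w_a-w_b}+\sum_i\frac{e_{ia}}{z_i-w_a}.
\]
Reading the supertrace in \eqref{bk} as the closure of strands, we also obtain $\Br$-valued functions $b_k(u)$, cf.~\cite{FRU}. Their coefficients in the diagram basis are polynomials in $\delta$, $(u-z_i)^{-1}$ and $(u-w_a)^{-1}$. The model on $M=\eps T$ is recovered at the point $(z,w)$ in which each $x_j$ is repeated once for every box of its partition. The stabilizer of this point is $\Gamma$.

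Let $\rho=\prod_{i,a}(w_a-z_i)$ and $\RR=\C[z,w][\rho^{-1}]$. For a $\Br$-module $C$ put $\widehat C=\RR\otimes C$. Let $\kappa_{ij}$ exchange $z_i$ and $z_j$, and define operators on $\widehat C$ by
\begin{equation}\label{y}
\tau_{ij}=\kappa_{ij}P_{ij},\qquad y_i=H_i-\sum_{j\ne i}\frac1{z_i-z_j}\tau_{ij}
=\sum_{j\ne i}\frac{1}{z_i-z_j}(1-\kappa_{ij})P_{ij}+\sum_a\frac{e_{ia}}{w_a-z_i}.
\end{equation}
Define $\tau'_{ab}$ and $y'_a$ in the same way, with the roles of $z$ and $w$ exchanged. The $H_i,H'_a$ commute with one another, are linear over functions, and are permuted by $S_r\times S_s$. So by \eqref{dunkl}, the operators $z_i,y_i,\tau_{ij}$ and $w_a,y'_a,\tau'_{ab}$ define an action of $\Ch_r\otimes\Ch_s$ on $\widehat C$.

The centre $Z=Z_r\otimes Z_s$ acts $\RR$-linearly. Taking for $C$ the regular module, we see that it acts through a homomorphism $Z\to\RR\otimes\Br$. This homomorphism is the substitution of $H_i$, respectively $H'_a$, for the diagonal entries of $Y$ in \eqref{XY}. Hence, at every point $(z,w)$ with $\rho\ne0$, the algebra $Z$ acts on $C$ and commutes with the stabilizer of the point. This includes points where some of the $z_i$, or some of the $w_a$, coincide.

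\subsection{Factorization of the Berezinian}
Let $J$ and $J'$ be the images of the operators \eqref{J} for $Z_r$ and $Z_s$. Let $*$ denote the formal adjoint, the anti-automorphism with $u^*=u$ and $\del^*=-\del$.

\begin{thm}\label{ber}
For all $\delta$ we have $J\,\D\,(J')^*=\del^{\delta}$.
\end{thm}
\begin{proof}
The coefficients of both sides are polynomial in $\delta$ and rational in $z,w$. So it suffices to treat $\g=\gl(N)$, for all large $N$, at distinct real points. We use the following from \cite{MTV1,MTV2}, viewing $V^*$ as $\Lambda^{N-1}V\otimes\det^{-1}$. The Bethe algebra is diagonalizable on $T$. On each eigenvector $\D$ acts by a scalar differential operator $D$ of order $N$ whose kernel consists of rational functions. The exponents of $D$ are $0,1,\dots,N-2,N$ at $z_i$, and $-1,1,\dots,N-1$ at $w_a$. Fix an eigenvector, and let $p_i,p'_a$ be the eigenvalues of $H_i,H'_a$ on it.

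Near $z_i$ write $D=(\del-\phi)D_0$, where $D_0$ is the monic operator killing $N-1$ solutions with exponents $0,\dots,N-2$. Then $D_0$ is regular at $z_i$, and
$\phi=(u-z_i)^{-1}+c+(u-z_i)g$ with $c\in\C$ and $g$ regular. Comparing coefficients gives
\begin{equation}\label{c}
c=-b_1^{0}-\Res_{z_i}b_2,
\end{equation}
where $b_1^0$ is the constant term of the Laurent series of $b_1$. By \eqref{b12}, $\Res_{z_i}b_2=-b_1^0-p_i$. Thus $c=p_i$. Put
\[
\ell_i=\del-\frac1{u-z_i}-p_i=(u-z_i)(\del-p_i)(u-z_i)^{-1}.
\]
Then $\ell_i^{-1}D=\big(1-(u-z_i)(\del-p_i)^{-1}g\big)D_0$ is regular at $z_i$.

For the matrices \eqref{XY} we have $[Y,X]+1=\mathbf 1\mathbf 1^t$, where $\mathbf 1=(1,\dots,1)^t$. So $J=1+\mathbf 1^t(\del-Y)^{-1}(u-X)^{-1}\mathbf 1$. Let $\mathbf e_i$ be the $i$th coordinate vector. From $(u-z_i)^{-1}\ell_i=(\del-p_i)(u-z_i)^{-1}$ we get
\[
(u-X)^{-1}\mathbf 1\,\ell_i=(\del-Y)\,\mathbf e_i\,(u-z_i)^{-1}+\text{terms regular at }z_i.
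\]
Hence the poles in $J\ell_i$ cancel, and $JD$ is regular at $z_i$.

The operator $(-1)^ND^*$ has a rational kernel with exponents $0,\dots,N-2,N$ at $w_a$. Its first two coefficients are $-b_1$ and $b_2-(N-1)b_1'$. By \eqref{b12}, $\Res_{w_a}b_2=b_1^0-p'_a$, so now \eqref{c} gives $c=p'_a$. As before, $J'D^*$ is regular at $w_a$, and hence so is $D(J')^*$.

Thus the coefficients of $JD(J')^*-\del^N$ are rational functions without poles. They vanish at infinity, so they are zero.
\end{proof}

\begin{prop}\label{BZ}
At any point with $\rho\ne0$, the coefficients of the $b_k(u)$ lie in the image of $Z$ in $\Br$, and they separate the characters of this image.
\end{prop}
\begin{proof}
The first claim follows from $\D=J^{-1}\del^\delta((J')^*)^{-1}$. If two characters give the same value of $\D$, then in the obvious notation
\[
J_2J_1^{-1}=\del^\delta\,((J_2')^*)^{-1}(J_1')^*\,\del^{-\delta}.
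\]
The left side has poles only at the $z_i$, the right side only at the $w_a$, and both tend to $1$ at infinity. So $J_1=J_2$ and $J_1'=J_2'$, and the characters agree by \S\ref{cher}.
\end{proof}

When all $z_i$ and $w_a$ are distinct, the image of $Z$ is contained in the algebra generated by the $H_i,H'_a$. This proves the last sentence of Theorem \ref{main}.

\section{Reality of the spectrum}\label{real}

\subsection{The contraction Hamiltonians}
For a matching $\sigma$ and $k\ge0$ define
\[
\pi_\sigma=\prod_{(i,a)\in\sigma}\frac1{w_a-z_i},\qquad G_k=\sum_{|\sigma|=k}\pi_\sigma e_\sigma .
\]

\begin{lem}\label{step}
Let $j\in\{1,\dots,r\}$ be unmatched in $\sigma$. Suppose that $\xi\in C$ satisfies $e_{ja}\xi=P_{ij}\xi$ for all $(i,a)\in\sigma$. Then in $\widehat C$
\[
y_j(\pi_\sigma\xi)=\sum_{a\text{ unmatched}}\pi_{\sigma\cup\{(j,a)\}}\,e_{ja}\xi .
\]
\end{lem}
\begin{proof}
We use \eqref{y}. If $i$ is unmatched then $\kappa_{ij}\pi_\sigma=\pi_\sigma$. If $(i,a)\in\sigma$ then
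\[
\frac{\pi_\sigma-\kappa_{ij}\pi_\sigma}{z_j-z_i}=-\frac{\pi_\sigma}{w_a-z_j},
\]
so the term containing $P_{ij}$ cancels the term containing $e_{ja}$.
\end{proof}

\begin{prop}\label{G}
The $k$th elementary symmetric polynomial in the $y_i$ acts as $G_k$, and that in the $y'_a$ acts as $(-1)^kG_k$. In particular, $G_k$ lies in the image of $Z$.
\end{prop}
\begin{proof}
These polynomials act $\RR$-linearly, so it is enough to apply them to $1\otimes\xi$. By Lemma \ref{step} and induction, $\prod_{i\in I}y_i\,(1\otimes\xi)=\sum_\sigma\pi_\sigma e_\sigma\xi$, where the sum is over the matchings whose set of first indices is $I$. Now sum over $|I|=k$. Exchanging the roles of $z$ and $w$ multiplies $\pi_\sigma$ by $(-1)^k$.
\end{proof}

\subsection{A positive definite form}
Call a point $(z,w)$ \emph{separated} if it is real and $z_i<w_a$ for all $i,a$. Let $Z_\R\subset Z$ be the real algebra generated by the traces of words. Call a character of $Z$ \emph{real} if it is real on $Z_\R$.

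\begin{prop}\label{pos}
Let $\delta\in\R$, let $(z,w)$ be separated, and let $k=r-|\lambda^L|$. Then $Z$ is diagonalizable on $D(\lambda)$, with real characters. For each of these characters, both Calogero--Moser matrices $Y$ and $Y'$ have exactly $k$ nonzero eigenvalues, counted with multiplicity.
\end{prop}
\begin{proof}
For $\xi\in C(\lambda)$ we have
\begin{equation}\label{form}
\langle G_k\xi,\xi\rangle=\sum_{|\sigma|=k}\pi_\sigma\,\|\capp_\sigma\xi\|^2 .
\end{equation}
All $\pi_\sigma$ are positive. So \eqref{form} is nonnegative and vanishes exactly on the radical. It therefore defines a positive definite form on $D(\lambda)$.

If the coordinates of $(z,w)$ are distinct, the elements of $Z_\R$ act as real polynomials in the $H_i,H'_a$, and so are self-adjoint for $\langle\cdot,\cdot\rangle$. By continuity this holds at all separated points. Since they commute with $G_k$, they are self-adjoint for \eqref{form} as well. This proves the first claim.

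On $D(\lambda)$ the operator $G_k$ is invertible by \eqref{form}, and $G_l=0$ for $l>k$. The second claim now follows from Proposition \ref{G}.
\end{proof}

\section{Simplicity of the spectrum}\label{simple}

\subsection{Generators and relations}
Fix $\lambda$ and $k=r-|\lambda^L|$. Let $\sigma_0=\{(1,1),\dots,(k,k)\}$ and $\pi=\pi_{\sigma_0}$. For $\alpha\in S^\lambda$ put $v(\alpha)=\pi\,\sigma_0\otimes\alpha\in\widehat C(\lambda)$.

\begin{lem}\label{rel}
The vector $v=v(\alpha)$ satisfies the following relations:
\begin{align}
&y_jv=0,\qquad y'_bv=0&&(j,b>k),\label{r1}\\
&\tau_{ij}v=\tau'_{ij}v,\qquad y'_iv=-y_iv&&(i,j\le k),\label{r2}\\
&(w_i-z_i)y_iv=\Big(\delta+\sum_{j\le r,\ j\ne i}\tau_{ij}+\sum_{b>k}\tau'_{ib}\Big)v&&(i\le k).\label{r3}
\end{align}
\end{lem}
\begin{proof}
Let $\xi=\sigma_0\otimes\alpha$. Relations \eqref{r1} follow from Lemma \ref{step}, since $e_{jb}\xi=0$ for $j,b>k$. The first relation in \eqref{r2} is clear.

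To prove \eqref{r3}, we collect the terms of \eqref{y}. The term with $e_{ii}$ gives $\delta v/(w_i-z_i)$. For $b>k$, the term with $e_{ib}$ is $\pi P'_{ib}\xi/(w_b-z_i)=(w_i-z_i)^{-1}\tau'_{ib}v$. For $j>k$, the term with $P_{ij}$ is $\pi P_{ij}\xi/(w_i-z_j)=(w_i-z_i)^{-1}\tau_{ij}v$. For $j\le k$, $j\neq i$, we have $e_{ij}\xi=P_{ij}\xi$, and the total coefficient of this vector is
\[
\frac{\pi-\kappa_{ij}\pi}{z_i-z_j}+\frac{\pi}{w_j-z_i}
=\frac{\pi\,(w_j-w_i)}{(w_i-z_j)(w_j-z_i)}+\frac\pi{w_j-z_i}
=\frac{\kappa_{ij}\pi}{w_i-z_i}.
\]
This proves \eqref{r3}. Exchanging the roles of $z$ and $w$, we find that $(z_i-w_i)y'_iv$ also equals the right side of \eqref{r3}. Hence $y'_iv=-y_iv$.
\end{proof}

\subsection{Description of the spectrum}
Let $L\otimes L'$ be a simple $\Ch_r\otimes\Ch_s$-module on which the central element $\rho$ is nonzero, and for which $Y$ and $Y'$ have exactly $k$ nonzero eigenvalues. Apply Lemma \ref{fact} to $L$, with the blocks $\{1,\dots,k\}$, $\{k+1,\dots,r\}$ and the subsets $\C^\times$, $\{0\}$. We get $L_U=L_1\otimes L_2$, where $L_1$ is a simple $\Ch_k$-module and $L_2$ a simple $\Ch_{r-k}$-module. Let $L_2^0\subset L_2$ be the joint kernel of the $y_j$. Define $L_1'$ and $L_2'^{\,0}$ in the same way.

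The $y_i$ are invertible on $L_1$. The substitution $z_i\mapsto z_i+\delta y_i^{-1}$ preserves the relations of $\Ch_k$, since in \eqref{dunkl} it is a shift of $q_i$. So we can define a simple $\Ch_k$-module $L_1^\flat$ on the dual space of $L_1$, by letting the generators $z_i$, $y_i$, $\tau_{ij}$ act as the transposes of
$\tilde z_i+\delta y_i^{-1}$, $-y_i$, $\tau_{ij}$.

\begin{prop}\label{hom}
There is an isomorphism
\[
\Hom_{\Ch_r\otimes\Ch_s}(\widehat C(\lambda),L\otimes L')\cong
\Hom_{\Ch_k}(L_1^\flat,L_1')\otimes\Hom_{S_{r-k}}(S^{\lambda^L},L_2^0)\otimes\Hom_{S_{s-k}}(S^{\lambda^R},L_2'^{\,0}).
\]
In particular, this space has dimension at most one, and for the given $k$ it is nonzero for at most one $\lambda$.
\end{prop}
\begin{proof}
As a module over $\RR\rtimes(S_r\times S_s)$, the space $\widehat C(\lambda)$ is induced from the module $v(S^\lambda)$ of the stabilizer of $\sigma_0$. A map which is linear over this algebra commutes with the $y_i,y'_a$ as soon as it does so on $v(S^\lambda)$, because their commutators with $\RR$ lie in the same algebra. Lemma \ref{rel} expresses all $y_iv$ and $y'_av$ through that algebra. So the left side is the space of $S_{r-k}\times S_{s-k}$-maps from $S^\lambda$ to the space of those $t\in L\otimes L'$ which satisfy \eqref{r1}--\eqref{r3}.

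Since $Y$ and $Y'$ have exactly $k$ nonzero eigenvalues, \eqref{r1} says that
\[
t\in(L_1\otimes L_2^0)\otimes(L_1'\otimes L_2'^{\,0}).
\]
On this space \eqref{ztilde} gives, for $i\le k$,
\[
\tilde z_iy_i=z_iy_i+\sum_{j>k}\tau_{ij},\qquad \tilde w_iy'_i=w_iy'_i+\sum_{b>k}\tau'_{ib}.
\]
Given \eqref{r2}, we have $w_iy_it=-w_iy'_it$, and so \eqref{r3} is equivalent to
\[
-\tilde w_iy'_i\,t=\Big(\tilde z_iy_i+\sum_{j\le k,\ j\ne i}\tau_{ij}+\delta\Big)t=(y_i\tilde z_i+\delta)\,t .
\]
The left side is $y_i\tilde w_it$. Thus \eqref{r2} and \eqref{r3} become
\[
\tau'_{ij}t=\tau_{ij}t,\qquad y'_it=-y_it,\qquad\tilde w_it=(\tilde z_i+\delta y_i^{-1})t\qquad(i,j\le k).
\]
These equations involve only $L_1\otimes L_1'$, where they cut out $\Hom_{\Ch_k}(L_1^\flat,L_1')$. This proves the isomorphism. The last claim follows from Schur's lemma and Lemma \ref{sing}.
\end{proof}

\begin{thm}\label{brthm}
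Let $\delta\in\R$, let $(z,w)$ be separated with stabilizer $\Gamma\subset S_r\times S_s$, and let $\eps$ be a primitive idempotent of $\C[\Gamma]$. Then the $b_k(u)$ are diagonalizable on $\bigoplus_\lambda\eps D(\lambda)$, and their joint spectrum on this space is real and simple.
\end{thm}
\begin{proof}
By Theorem \ref{ber}, the coefficients of the $b_k(u)$ lie in the image of $Z_\R$. So diagonalizability and reality follow from Proposition \ref{pos}. By Proposition \ref{BZ}, it remains to show that each character $\chi$ of $Z$ occurs at most once.

Suppose that $\chi$ occurs in $\eps D(\lambda)$, and let $L\otimes L'$ be the simple module with central character $\chi$. By Proposition \ref{pos}, $\chi$ determines $k$, and Proposition \ref{hom} applies. By \eqref{azu}, $\widehat C(\lambda)/I_\chi\widehat C(\lambda)$ is a sum of copies of $L\otimes L'$. It is nonzero, because it maps onto $D(\lambda)/I_\chi D(\lambda)$. By Proposition \ref{hom} there is exactly one copy, and $\chi$ determines $\lambda$.

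Let $\mathfrak m\subset\RR$ be the ideal of the point $(z,w)$. Then, as $\Gamma$-modules,
\begin{equation}\label{fibre}
C(\lambda)/I_\chi C(\lambda)\cong(L\otimes L')/\mathfrak m(L\otimes L').
\end{equation}
The right side is irreducible by Lemma \ref{sing}, so $\eps$ has rank at most one on it. Hence $\eps D(\lambda)/I_\chi\eps D(\lambda)$ has dimension at most one. As $Z$ is diagonalizable on $\eps D(\lambda)$, this dimension is the multiplicity of $\chi$.
\end{proof}

\subsection{Proof of Theorem \ref{main}, parts (1) and (2)}\label{pf12}
Take $\delta=m-n$ and the point $(z,w)$ of \S\ref{dunklsec}. Let $\widetilde\B\subset\eps\Br\eps$ be the commutative algebra generated by $\eps$ and the coefficients of the $\eps b_k(u)$. It maps onto $\B$. Let $f_\chi\in\widetilde\B$ be the minimal idempotent belonging to a character $\chi$ of $\widetilde\B$.

The simple modules of $\eps\Br\eps$ are the nonzero $\eps D(\lambda)$, and a nonzero idempotent cannot kill all of them. So by Theorem \ref{brthm}, $\chi$ is real and $f_\chi$ has rank one on their direct sum. Therefore $f_\chi$ is primitive in $\eps\Br\eps$, and the algebra $f_\chi\Br f_\chi$ is local. It maps onto $\End_\g(f_\chi M)$. Hence $M_\chi=f_\chi M$ is indecomposable whenever it is nonzero. \qed

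\begin{rem}
Part (2) follows for generic complex $x_1,\dots,x_{p+q}$. Indeed, the number of joint eigenvalues is lower semicontinuous in the Zariski topology, and it cannot exceed the number of indecomposable summands of $M$.
\end{rem}

\section{Jordan blocks}\label{jordan}

\subsection{Cap diagrams}\label{caps}
Let $\delta=m-n$. Following \cite{CD,BS1}, attach to a bipartition $\lambda$ the sets
\[
I_\wedge(\lambda)=\{\lambda^L_i-i+1:\ i\ge1\},\qquad I_\vee(\lambda)=\{j-\delta-\lambda^R_j:\ j\ge1\}.
\]
Label an integer by $\wedge$ if it lies only in the first set, and by $\vee$ if it lies only in the second. Read $\vee$ as an opening bracket and $\wedge$ as a closing one. The matched pairs $a_j<b_j$, $1\le j\le d$, are the \emph{caps} of $\lambda$. For $S\subset\{1,\dots,d\}$, let $\lambda_S$ be the bipartition obtained by exchanging the labels of $a_j$ and $b_j$ for all $j\in S$.

Let $f\in\Br$ be a primitive idempotent with $fD(\lambda)\ne0$. We say that $\lambda$ labels the module $fT$. By \cite[Theorem 4.10]{CD} and \cite[Theorem 1.1]{BS1}, $\dim fC(\mu)$ is one if $\mu$ is one of the $\lambda_S$ and zero otherwise, and
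\begin{equation}\label{fBf}
f\Br f\cong\C[\theta_1,\dots,\theta_d]/(\theta_1^2,\dots,\theta_d^2).
\end{equation}

\begin{lem}\label{faith}
If $fT\ne0$, then the surjection $f\Br f\to\End_\g(fT)$ is bijective.
\end{lem}
\begin{proof}
The Duflo--Serganova functor is a symmetric tensor functor which takes $\C^{m|n}$ to $\C^{m-1|n-1}$. So the kernel can only grow when $m$ and $n$ are both lowered by one. By \cite{He}, after some number of such steps $fT$ is a nonzero projective module, and its Loewy length is $2d+1$. By \cite{BS2}, an indecomposable projective module of atypicality $l$ has Loewy length $2l+1$ and an endomorphism algebra of dimension $2^l$. Thus $l=d$, and the kernel is zero by \eqref{fBf}.
\end{proof}

\subsection{Central elements}
We need some central elements of $\Br$ that come from the Bethe algebra. (For the whole centre of $\Br$, see \cite{Hi}.) The limits $b_k^\infty=\lim_{u\to\infty}u^kb_k(u)$ do not depend on the points. Consider the series in $t^{-1}$
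\[
\mathcal C(t)=\sum_{k\ge0}\frac{b_k^\infty}{t(t+1)\cdots(t+k-1)} .
\]

\begin{lem}\label{capelli}
For every $\delta$, the series $\mathcal C(t)$ acts on $C(\mu)$ by the scalar
\[
c_\mu(t)=\prod_{i\ge1}\frac{t-(\mu^L_i-i+1)}{t-(1-i)}\ \prod_{j\ge1}\frac{t-(j-\delta-\mu^R_j)}{t-(j-\delta)} .
\]
\end{lem}
\begin{proof}
The coefficients of both sides are polynomial in $\delta$, so we may take $\g=\gl(N)$ with $N$ large. Then $C(\mu)$ is the space of singular vectors in $T$ of weight $\Lambda=(\mu^L_1,\mu^L_2,\dots,-\mu^R_2,-\mu^R_1)$. On this space
\[
\sum_kb_k^\infty u^{-k}\del^{N-k}=\Big(\del-\frac{\Lambda_1}u\Big)\cdots\Big(\del-\frac{\Lambda_N}u\Big).
\]
Apply this identity to $u^{t+N-1}$ and divide by $t(t+1)\cdots(t+N-1)\,u^{t-1}$.
\end{proof}

\subsection{Proof of Theorem \ref{main}, part (3)}\label{pf3}
Let $f=f_\chi$, with label $\lambda$. Put $\OO=\C[[\hbar]]$, let $\Br_\OO$ be the walled Brauer algebra over $\OO$ with parameter $\delta+\hbar$, and lift $f$ to an idempotent $\hat f\in\Br_\OO$. The algebra $E=\hat f\Br_\OO\hat f$ is local and free over $\OO$, and $E/\hbar E=f\Br f$. Let $\mathfrak n$ be its maximal ideal. By \eqref{fBf}, $\dim\mathfrak n/\mathfrak n^2\le d+1$.

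Over the fraction field of $\OO$ the walled Brauer algebra is semisimple, and its simple modules are the cell modules. The idempotent $\hat f$ has rank one on each $C(\lambda_S)$ and kills the other cell modules. This embeds $E$ into the algebra $F$ of $\OO$-valued functions of $S\subset\{1,\dots,d\}$. Each evaluation $E\to\OO$ is a surjection of local rings, so $\mathfrak n\subset\hbar F$ and $\mathfrak n^2\subset\hbar^2F$.

Let $\theta_j\in F$ equal $\hbar$ if $j\in S$ and $0$ otherwise. By Lemma \ref{capelli},
\[
\big(\log\mathcal C(t)-\log c_\lambda(t)\big)\hat f=\sum_{j=1}^d\psi_j(t)\,\theta_j,\qquad
\psi_j(t)=\frac1\hbar\log\frac{(t-a_j)(t-b_j+\hbar)}{(t-b_j)(t-a_j+\hbar)} .
\]
Modulo $\hbar$ we have $\psi_j(t)=(t-b_j)^{-1}-(t-a_j)^{-1}$. These series are linearly independent, since the ends of the caps are all distinct. Hence each $\theta_j$ is an $\OO$-linear combination of the coefficients of the left side. In particular $\theta_j\in\mathfrak n$, and its reduction modulo $\hbar$ lies in $\widetilde\B f$.

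The elements $\hbar,\theta_1,\dots,\theta_d$ are linearly independent modulo $\hbar^2F$, so they form a basis of $\mathfrak n/\mathfrak n^2$. Therefore the reductions of the $\theta_j$ generate $f\Br f$, and $\widetilde\B f=f\Br f$. As $\theta_j^2=\hbar\theta_j$, they can be taken as the generators in \eqref{fBf}. With Lemma \ref{faith}, this gives the description of $\B$. It also shows that no Jordan block has size greater than $d+1$.

Finally, $\sum_ix_i\HH_i=\sum_{i<j}\Omega^{(ij)}$. On $M$ it differs by a scalar from the central element $\sum_{i<j} P_{ij}+\sum_{a<b} P'_{ab}-\sum_{i,a} e_{ia}$. By \cite[\S2]{BS1}, this element of $\Br_\OO$ acts on $C(\mu)$ as the sum of the contents of the boxes of $\mu^L$ and $\mu^R$, minus $(r-|\mu^L|)(\delta+\hbar)$. Its values at the $\lambda_S$ agree modulo $\hbar$, because $E$ is local, and $|\lambda_S^L|=|\lambda^L|-\sum_{j\in S}(b_j-a_j)$. So its image in $E$ is a scalar minus $\sum_j(b_j-a_j)\theta_j$. In $f\Br f$,
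\[
\Big(\sum_j(b_j-a_j)\theta_j\Big)^d=d!\,\prod_j(b_j-a_j)\ \theta_1\cdots\theta_d\ne0 .
\]
By Lemma \ref{faith}, there is a Jordan block of size $d+1$. \qed

\section{Examples and further reality theorems}\label{other}

\subsection{Two small examples}

\begin{exmp}\label{ex1}
The condition on the order of the points cannot be dropped. Take $r=2$, $s=1$, and put $\beta_i=1/(w_1-z_i)$. On the two-dimensional cell module $C((1),\varnothing)$,
\[
-H'_1=\begin{pmatrix}\delta\beta_1&\beta_1\\ \beta_2&\delta\beta_2\end{pmatrix},
\]
with discriminant $\delta^2(\beta_1-\beta_2)^2+4\beta_1\beta_2$. This is positive at separated points. For $\gl(n|n)$, $n\geq1$, we have $\delta=0$, and the eigenvalues $\pm\sqrt{\beta_1\beta_2}$ occur on two copies of $V$ in $T$. They are non-real whenever $z_1<w_1<z_2$.

For $\delta=0$ the matrix becomes nilpotent as $z_2\to-\infty$. So the spectrum is not simple in the limit used in \cite{MVY} for polynomial modules.
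\end{exmp}

\begin{exmp}
The $\gl(2|1)$-module of \cite[\S6.2]{MVY} is $V\otimes V((1,1))^*$. It is indecomposable, with label $\lambda=((1),(1,1))$. Here $I_\wedge=\{1,-1,-2,\dots\}$ and $I_\vee=\{-1,0,2,3,\dots\}$, so there is one cap, joining $0$ to $1$. Theorem \ref{main} gives $\B\cong\C[\theta]/(\theta^2)$, in agreement with the Jordan block of size two found there.
\end{exmp}

\subsection{A reality theorem for Calogero--Moser pairs}
A Calogero--Moser pair is conjugate to a real one if $X$ and $Y$ have real spectra \cite{MTV4,GHY}. This is the matrix form of the Shapiro--Shapiro conjecture. In the following analogue $Y$ is replaced by $X+\delta Y^{-1}$.

\begin{thm}\label{CM}
Let $\delta\in\R$. Let $X,Y$ be complex $r\times r$ matrices such that $Y$ is invertible and $\operatorname{rank}([Y,X]+1)=1$. Suppose that the eigenvalues $z_i$ of $X$ and $w_a$ of $X+\delta Y^{-1}$ are real, with $z_i<w_a$ for all $i,a$. Then $(X,Y)$ is conjugate to a pair of real matrices.

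For any such $z_i,w_a$ which are pairwise distinct, the number of conjugacy classes of these pairs is $\sum_\mu(\dim S^\mu)^2$, summed over the partitions $\mu$ of $r$ with no box of content $-\delta$.
\end{thm}
\begin{proof}
Take $s=k=r$ and $\lambda=(\varnothing,\varnothing)$. Let $L$ be the simple module corresponding to $(X,Y)$, let $L'=L^\flat$, and let $\chi$ be the central character of $L\otimes L'$. On the $S_{r-1}$-invariants of $L'$ the generator $w_1$ acts as the transpose of $X+\delta Y^{-1}$. So $\chi$ lies over the separated point $(z,w)$. By Proposition \ref{hom}, the isomorphism \eqref{fibre} holds, and its right side is nonzero. The element $G_r$ acts on it as $\det Y\ne0$, but kills the radical of $C(\lambda)$. Hence $\chi$ occurs in $D(\lambda)$, and it is real by Proposition \ref{pos}.

Thus all words in $X,Y$ have real traces. The pair is irreducible \cite{W}, so the real algebra that it generates is a real form of $\operatorname{Mat}_r(\C)$. This form contains a matrix of rank one, so it is conjugate to $\operatorname{Mat}_r(\R)$.

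Conversely, by Propositions \ref{pos} and \ref{hom}, every character occurring in $D(\lambda)$ arises in this way. By Theorem \ref{brthm} the number of pairs is $\dim D(\lambda)$. This is the rank of multiplication by $\sum_{g\in S_r}\delta^{\operatorname{cycles}(g)}g$ on $\C[S_r]$. By the formula of Jucys, that element acts on $S^\mu$ as the product of $\delta+c$ over the contents $c$ of the boxes of $\mu$.
\end{proof}

\subsection{Modules with continuous weights}
For the quadratic Hamiltonians, reality holds beyond mixed tensors. Take the distinguished parities. Call a finite-dimensional $\g$-module \emph{unitary of type} $\eta=\pm1$ if it has a positive definite Hermitian form, with orthogonal even and odd parts, such that $E_{ab}^\dagger=\eta^{|a|+|b|}E_{ba}$.

\begin{prop}
Let $U_i$ be unitary of type $\eta_i$. Let $x_i$ be distinct real numbers such that $\eta_i(x_0-x_i)>0$ for some $x_0\in\R$ and all $i$. Then the $\HH_i$ have real spectrum on $\bigotimes_iU_i$.
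\end{prop}
\begin{proof}
Let $c_i=x_0-x_i$ and $h=\sum_{a\le m}E_{aa}$. Replace the form on $U_i$ by $(\,\cdot\,,|c_i|^{-h}\,\cdot\,)$. For $a\le m<b$ we then have $E_{ab}^\dagger=c_i^{-1}E_{ba}$ on $U_i$, and the adjoints of even elements are unchanged. Put $Q_{ij}=\sum_{a\le m<b}E_{ba}^{(i)}E_{ab}^{(j)}$. Then $\Omega^{(ij)}=\Omega_0^{(ij)}+Q_{ij}+Q_{ji}$, where $\Omega_0^{(ij)}$ is self-adjoint and $Q_{ji}^\dagger=(c_j/c_i)Q_{ij}$.

Let $U^+$ be the subspace of the tensor product killed by all $E_{ab}$ with $a\le m<b$. It is stable under the $\HH_i$, and $\sum_jQ_{ij}$ vanishes on it. So on $U^+$
\[
\HH_i=\HH_i+\frac1{c_i}\sum_jQ_{ij}=\frac{Q_{ii}}{c_i}+\sum_{j\ne i}\frac{\Omega_0^{(ij)}+Q_{ji}+Q_{ji}^\dagger}{x_i-x_j},
\]
and this operator is self-adjoint. Every nonzero eigenspace of $\HH_i$ is a $\g$-submodule, and therefore meets $U^+$.
\end{proof}

\end{document}
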